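# Connected Envy-Free Cake Cutting Is Easy with One Interval per Agent and Hard with Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how hard it is to cut a cake into connected pieces without envy when each agent values a few intervals uniformly and is indifferent to the rest. For one interval per agent, we compute an exactly envy-free division in polynomial time. Earlier algorithms either forbade nested intervals or allowed constant envy. For two intervals per agent, the problem is PPAD-complete, even if inverse-polynomial envy is allowed. The same dichotomy holds for connected EF1 allocations of goods on a path with binary valuations.

## 1 Introduction

This paper is about computing envy-free divisions of a cake into connected pieces, for agents with very simple preferences. We use the single-interval valuations of Alijani et al. (2017) and Goldberg et al. (2020), as well as their two-interval extension.

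In cake cutting, a segment is to be shared among $n$ agents. We want to give each of them one subinterval, so that nobody prefers the piece of another agent. Such a division always exists (Stromquist, 1980; Su, 1999), but the proofs are topological and do not give efficient algorithms. In our setting each agent names one or two intervals, and she values a piece by the length of its overlap with them. Goldberg et al. (2020) motivate such valuations by the sharing of machine time.

**Example 1.** An observatory splits a night among several teams. Changing instruments is costly, so each team gets one uninterrupted session. A team's target is visible during a known window, and only the time within this window is useful. Some targets are visible all night and others only briefly, so the windows may be nested. If a target is obscured for a while, then its team has two windows.

Restricted valuations are of interest because the general problem is intractable. No finite query protocol solves it (Stromquist, 2008), and it is PPAD-complete for general preferences (Deng et al., 2012). Kawase et al. (2026) recently proved PPAD-completeness for additive valuations whose densities take two positive values and have at most six breakpoints. Mackenzie and Suzuki (2026) proved it for thirteen agents with succinctly described valuations. For general additive valuations, normalized to total value 1, one can guarantee envy at most $1/4+o(1)$ in polynomial time (Barman and Kulkarni, 2023).

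Few tractable classes are known. Barman and Rathi (2020) achieve arbitrarily small envy under monotone likelihood ratios, and Alijani et al. (2017) solve the single-interval case exactly if no interval lies strictly inside another. In both cases the order of the agents along the cake is known in advance. For arbitrary single intervals, the known exact algorithms give up connectivity (Seddighin et al., 2019; Asano and Umeda, 2020). With connectivity, Goldberg et al. (2020) achieved envy $1/4$ and left open whether one can do better. To our knowledge, their bound has not been improved.

**Our Contribution.** We settle the single-interval case and show that tractability ends there (see Table 1).

1. With one interval per agent, an exactly envy-free connected division can be computed in polynomial time. This holds even if the pieces are to be shared by groups of prescribed sizes, or if one agent has arbitrary, unknown preferences.
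2. With two intervals per agent, the problem is PPAD-complete, both exactly and for inverse-polynomial envy.
3. The same boundary separates the easy and the hard cases of finding a connected allocation of goods on a path that is envy-free up to one good (EF1).

| | One interval, no nesting | One interval | Two intervals | Unrestricted additive |
|---|---|---|---|---|
| Envy-free cake | P (Alijani et al., 2017) | P [Thm. 1] | PPAD-com. [Thm. 2] | PPAD-com. (Kawase et al., 2026) |
| EF1 on a path | P [Thm. 3] | P [Thm. 3] | PPAD-com. [Thm. 3] | PPAD-com. (Kawase et al., 2026) |

*Table 1: The complexity of finding connected fair divisions.*

**Why One Interval Is Special.** Our algorithm keeps an envy-free division of a prefix of the cake and only ever moves cuts to the right. When the cuts get stuck, some agents can trade equally good pieces so that an agent whose interval ends later moves to the right. This can happen only $O(n^3)$ times. Trading along cycles is familiar from envy-cycle elimination (Lipton et al., 2004), and alternating monotone steps with matchings is familiar from ascending auctions (Demange et al., 1986). The new part is the proof that one of the two steps is always available. It uses the fact that an agent sees, in full, every piece between two of her favorites. With two intervals this is no longer true.

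## 2 Preliminaries

We write $[t]$ for $\{1,\dots,t\}$ and $|X|$ for the length of a set $X$ of reals.

**Valuations.** The cake is $[0,L]$ and the agents are $1,\dots,n$, where $n\ge 2$. Agent $i$ has a set $I_i\subseteq[0,L]$ of positive length and values $X$ at $v_i(X)=|X\cap I_i|$. She is a *single-interval* agent if $I_i=[a_i,b_i]$, and a *two-interval* agent if $I_i$ is a union of at most two intervals. The endpoints are rational and given in binary. By scaling, we assume that they and $L$ are integers.

**Divisions.** Let $k_1,\dots,k_m$ be positive *group sizes* that sum to $n$. A *division* consists of cuts $0=x_0\le x_1\le\dots\le x_m=L$ and an assignment $\pi\colon[n]\to[m]$ that sends exactly $k_p$ agents to the piece $P_p=[x_{p-1},x_p]$. We identify pieces with their indices. Unless we mention groups, $m=n$ and each group size is 1.

The *utility* of agent $i$ is $u_i=v_i(P_{\pi(i)})$, and her *favorites* are the pieces that she values most. A division is *envy-free* if each agent is assigned to one of her favorites. It is *$\varepsilon$-envy-free* if $v_i(P_p)\le u_i+\varepsilon|I_i|$ for all $i$ and $p$. Envy-free divisions exist for all group sizes (Segal-Halevi and Suksompong, 2021).

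**Computational Problems.** Finding an exactly envy-free division for explicitly given piecewise-constant densities is in PPAD (Filos-Ratsikas et al., 2024; see also Kawase et al., 2026). Hence so is finding an $\varepsilon$-envy-free one. Our hardness proof starts from the following problem.

**Definition 1.** In $c$-Win-Lose-Nash we are given a two-player game with payoff matrices $Q,Q'\in\{0,1\}^{\ell\times\ell}$. We ask for mixed strategies such that neither player can gain more than $\ell^{-c}$ by deviating.

There is a positive integer $c$ for which this problem is PPAD-hard (Chen et al., 2007).

## 3 One Interval per Agent

Without nesting, the agents can be served in the order of their intervals. With nesting, the algorithm has to discover the order as it goes.

**Theorem 1.** *For single-interval agents and arbitrary group sizes, an envy-free division can be computed in polynomial time.*

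**Example 2.** Let $I_1=[0,10]$ and $I_2=[4,5]$. We let the piece of agent 1 grow to $[0,4]$, open a piece for agent 2, and push both cuts to the right. We get stuck when the agents hold $[0,4.5]$ and $[4.5,9]$, as each of them is then indifferent between the two pieces. After they trade, we can push further. In the end agent 2 has $[0,5]$ and agent 1 has $[5,10]$.

Until the last step of the proof, we assume that the $a_i$ are pairwise distinct and that the $b_i$ are pairwise distinct.

### 3.1 Moving the Cuts

Let $0<w\le L$, and call agent $i$ *active* if $a_i<w$. A *partial division* with *frontier* $w$ consists of cuts $0=x_0\le\dots\le x_t=w$ and an assignment $\pi$ of the active agents to $P_1,\dots,P_t$ such that:

1. each $P_p$ with $p<t$ has exactly $k_p$ agents, and $P_t$ has between 1 and $k_t$ agents;
2. each active agent is assigned to one of her favorites among $P_1,\dots,P_t$.

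Each active agent has positive utility, so each piece has positive length. We will often use the following observation.

> $(\ast)$ A piece between two favorites of agent $i$ is contained in $I_i$. Thus its length is at most $u_i$, and if it equals $u_i$ then this piece is a favorite too.

Let $\rho_i\in[n]$ be the rank of $b_i$ in the increasing order of all right endpoints. The *potential* of $\pi$ is $\Phi=\sum_i\rho_i\,\pi(i)$, summed over the active agents, so $\Phi\le n^3$. We call $\pi$ *optimal* if no partial division with the same cuts has larger potential.

For each active agent $i$ and each of her favorites $p<\pi(i)$, we draw an *arc* of $i$ from $\pi(i)$ to $p$. Thus all arcs point to the left. For a set $A$ of agents, an *$A$-path* is a nonempty directed path that uses only arcs of agents from $A$.

**Lemma 1.** *Let $\pi$ be optimal, and consider a path from $q$ to $p$ whose first arc belongs to agent $i$. If $q$ is a favorite of an agent $j$ with $\pi(j)=p$, then $b_j\le b_i$.*

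*Proof.* Let the path be $q=p_0>p_1>\dots>p_s=p$, let its arcs belong to $i_0=i,i_1,\dots,i_{s-1}$, and put $i_s=j$. Suppose that $b_j>b_i$. Let $h$ be the least index with $b_{i_h}\ge b_j$, so that $h\ge1$.

We claim that $q$ is a favorite of $i_h$. This is clear if $h=s$. Otherwise $p<p_h<q$, and by $(\ast)$,
$$u_{i_h}\le|P_{p_h}|\le u_j=v_j(P_q)\le v_{i_h}(P_q).$$
The last inequality holds because $I_{i_h}$ starts to the left of $P_q$ and ends no earlier than $I_j$.

Now move $i_g$ to $p_{g+1}$ for each $g<h$, and move $i_h$ to $q$. Everyone still has a favorite, and the group sizes are unchanged. The potential grows by $\sum_{g<h}(\rho_{i_h}-\rho_{i_g})(p_g-p_{g+1})>0$, which contradicts optimality. ∎

A *direction* is a vector $d\in\mathbb R^t_{\ge0}$, and we put $d_0=0$. Let $f_i$ be the indicator function of $[a_i,b_i)$. For small $\varepsilon>0$, moving the cuts to $x+\varepsilon d$ changes $v_i(P_p)$ by exactly $\varepsilon\,\dot v_i(p)$, where
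$$\dot v_i(p)=f_i(x_p)\,d_p-f_i(x_{p-1})\,d_{p-1}.$$
We say that $d$ *suits* agent $i$ if $\dot v_i(\pi(i))\ge\dot v_i(p)$ for each favorite $p$ of $i$. A small enough move in a direction that suits all active agents creates no envy among them.

**Lemma 2.** *If $\pi$ is optimal, then some nonzero direction suits all active agents.*

*Proof.* Agents with only one favorite are suited by every direction, so we disregard them. We add a dummy piece $t+1$, which has no agents and is nobody's favorite. We prove the following claim.

> Let $1\le s<e\le t+1$, and let $A$ be a set of agents whose favorites all lie in $\{s,\dots,e\}$. Then there is an $A$-path from $e$ to $s$, or there is a nonzero direction that moves only cuts among $x_s,\dots,x_{e-1}$ and suits all agents in $A$.

The lemma follows by taking $s=1$ and $e=t+1$, as no arc leaves the dummy piece.

We use induction on $|A|+e-s$. If $A$ is empty, we move $x_s$ alone. Otherwise, let $U$ be the largest number among the utilities of the agents in $A$ and the lengths of $P_{s+1},\dots,P_{e-1}$. Let $s=T_0<T_1<\dots<T_r=e$ consist of $s$, $e$, and all the pieces between them of length $U$. We call these pieces *long*. For $g\in[r]$, *gap $g$* consists of the cuts $x_p$ with $T_{g-1}\le p<T_g$. An agent in $A$ is *top* if her utility is $U$, and *low* otherwise. From now on, all directions move only cuts among $x_s,\dots,x_{e-1}$.

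*Low agents.* By $(\ast)$, the favorites of a low agent $i$ lie in $\{T_{g-1},\dots,T_g\}$ for a single $g$. Let $A_g$ be the set of low agents with this value of $g$.

Whether a direction suits $i\in A_g$ depends only on the cuts of gap $g$. Indeed, suppose that $T_{g-1}$ is one of her favorites. If $g=1$, then the left end of this piece does not move. If $g>1$, then $I_i$ extends past its right end but does not contain it, because $u_i<U$. So $f_i$ is zero at its left end. The same reasoning applies to the right end of $T_g$.

Since $r\ge2$ or there is a top agent, the induction hypothesis applies to each triple $(T_{g-1},T_g,A_g)$.

*Top agents.* The favorites of a top agent $i$ are long pieces, and by $(\ast)$ they are consecutive among the long pieces. If $T_h$ is her favorite and $h\ge1$, then $f_i$ equals 1 at the left end of $T_h$. For $h<r$ this is because $I_i$ contains this piece, and for $h=r$ because she has another favorite further left. We call a top agent $i$ *capped* if $b_i\le x_{\pi(i)}$.

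*Blocked gaps.* For $g\in[r]$, let $R_g$ be the set of all $h<g$ for which there is an $A$-path from $T_g$ to $T_h$ whose first arc belongs to a low or a capped agent. Let $R_{r+1}$ consist of $r$ and all $h$ for which there is an $A$-path from $T_r$ to $T_h$. We call gap $g$ *blocked* if $R_g\neq\emptyset$, and we regard $r+1$ as a blocked gap. These sets have two properties.

1. *Each nonempty $R_g$ is an interval of integers that ends at $g-1$.* By $(\ast)$, an arc that jumps over a long piece belongs to a top agent for whom that piece is a favorite. So the arc can be redirected to that piece.

2. *If a top agent $j$ is assigned to $T_h$ with $h\in R_g$, then the indices of all her favorites are in $R_g$.* For favorites to the left of $T_h$, we extend the path by an arc of $j$. For those to the right, it suffices to show that $T_g$ is not her favorite when $g\le r$. Suppose that it is. Let $i$ be the low or capped agent who starts a path from $T_g$ to $T_h$. By Lemma 1 and the distinctness of the right endpoints, $b_j<b_i$. Both $I_i$ and $I_j$ start to the left of $T_g$, so $u_i=v_i(P_{T_g})\ge v_j(P_{T_g})=U$. Hence $i$ is not low, so she is capped. But then the inequality is strict, which contradicts the choice of $U$.

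If $0\in R_{r+1}$, then we have the required path. So assume otherwise, and let $H=\bigcup_g R_g$. The index $h^*=\min R_{r+1}-1$ is not in $H$. Indeed, if $h^*\in R_g$, then $h^*<g\le r$, so $g\in R_{r+1}$, and joining the two paths would give $h^*\in R_{r+1}$.

*Combining the gaps.* If gap $g$ is not blocked, then there is no $A_g$-path from $T_g$ to $T_{g-1}$. By induction, there is a nonzero direction $d^g$ that moves only cuts of gap $g$ and suits all of $A_g$. Let $\alpha_g$ and $\beta_g$ be its entries at the first and the last cut of the gap.

We look for a direction $d=\sum_g\tau_gd^g$, summed over the unblocked gaps, with all $\tau_g\ge0$. Each such direction suits all low agents. For blocked gaps and for $g=0$ we put $\tau_g=\alpha_g=\beta_g=0$. The piece $T_h$ then grows at rate
$$\lambda_h=\alpha_{h+1}\tau_{h+1}-\beta_h\tau_h .$$
It suffices to find a nonzero $\tau$ such that:

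- (a) $\lambda_h\le0$ for each $h\in H$;
- (b) $\lambda_g\ge\lambda_h$ whenever $T_h$ is a favorite of a top agent assigned to $T_g$.

To see this, let $i$ be a top agent assigned to $T_g$. For each of her favorites $T_h$ we have $\dot v_i(T_h)\le\lambda_h$. If she is not capped, then $\dot v_i(T_g)=\lambda_g$, so $d$ suits her by (b). If she is capped, then her other favorites lie to the left and their indices are in $R_g$. Hence gap $g$ is blocked, $\dot v_i(T_g)=0$, and $d$ suits her by (a).

*Choosing the multipliers.* First assume that $\alpha_g,\beta_g>0$ for all unblocked gaps. The blocked gaps split $\{0,\dots,r\}$ into runs, which we treat independently. Consider a run $\{h_0,\dots,g-1\}$, where $g$ is blocked and $\tau_{h_0}=\tau_g=0$.

If the run is contained in $H$, we set all its multipliers to zero, so all its rates are zero. Otherwise, by property 1, $H$ meets the run in a proper suffix, and $R_g=\{\kappa,\dots,g-1\}$ for some $\kappa>h_0$. Within the run we prescribe
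$$\lambda_h=1\ \text{ if }h\notin H,\qquad \lambda_h=0\ \text{ if }h\in H\setminus R_g,\qquad \lambda_h=-\nu\ \text{ if }h\in R_g .$$
We solve the equations for $h<\kappa$ from left to right. Since $\lambda_{h_0}=1$, this gives positive values of $\tau_{h_0+1},\dots,\tau_\kappa$. We solve those for $h\ge\kappa$ from right to left. This gives $\tau_{g-1},\dots,\tau_\kappa$ as positive multiples of $\nu$. We pick the $\nu>0$ for which the two values of $\tau_\kappa$ agree.

The resulting $\tau$ is nonzero because $h^*\notin H$, and (a) clearly holds. To verify (b), consider the rate of the piece of a top agent.

- If it is 1, then it is the largest of all rates.
- If it is 0, then her piece is in $H$. By property 2, so are all her favorites, and their rates are at most 0.
- If it is negative, then her piece is in the suffix $R_g$ of its run. By property 2, so are all her favorites, and they have the same rate.

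Finally, if some $\alpha_g$ or $\beta_g$ of an unblocked gap is zero, we add $\varepsilon>0$ to all these coefficients, apply the above construction, and scale $\tau$ to have sum 1. We then take a limit point as $\varepsilon\to0$. Conditions (a) and (b) are weak inequalities, continuous in $\alpha$, $\beta$, and $\tau$, so the limit point satisfies them for the original coefficients. ∎

### 3.2 The Algorithm

The algorithm never has to construct the directions from Lemma 2, because linear programming finds them.

*Proof of Theorem 1.* Let $Z$ consist of $L$ and all the endpoints $a_i,b_i$. For $x<L$, let $\mathrm{next}(x)$ be the least element of $Z$ greater than $x$. The function $F_i(y)=v_i([0,y])$ is affine on $[x,\mathrm{next}(x)]$, with slope 0 or 1 and an integer constant term.

We start with the single piece $[0,a_i+1/n]$, assigned to the agent $i$ with the smallest left endpoint. This is a partial division. While the frontier $w=x_t$ is less than $L$, we perform the following round.

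1. **Open.** If $w=a_i$ for some agent $i$ and $P_t$ already has $k_t$ agents, then append the piece $[w,w+1/n]$, assign $i$ to it, and update $t$ and $w$.
2. **Reassign.** Replace $\pi$ with an optimal assignment. This is a maximum-weight bipartite matching problem.
3. **Push.** Maximize $\sum_p y_p$ subject to $0=y_0\le y_1\le\dots\le y_t$, to $x_p\le y_p\le\mathrm{next}(x_p)$ for $p\in[t]$, and to
$$F_i(y_{\pi(i)})-F_i(y_{\pi(i)-1})\ge F_i(y_p)-F_i(y_{p-1})$$
for all currently active $i$ and all $p\in[t]$. This is a linear program, and $x$ is feasible for it. Replace $x$ with an optimal vertex $y$. If the old frontier was $a_i$ for some $i$, and $y_t>a_i$, then assign $i$ to the last piece.

*Correctness.* We check that each step leaves a partial division.

In Step 1, each previously active agent values $[0,w]$ at 1 or more, as the endpoints are integers. So her utility is at least $1/n$, and she does not prefer the new piece. The new agent values only the new piece.

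In Step 3, we have $y_t\le\mathrm{next}(w)$, so only an agent with $a_i=w$ can become active. By Step 1, the last piece has room for her. She values no other piece, because $x_{t-1}<w\in Z$ implies $y_{t-1}\le w$.

Once $w=L$, all agents are active, and we have an envy-free division with the required group sizes.

*Running time.* Cuts never move left, and the potential never decreases. There are at most $n$ rounds in which Step 3 activates an agent. There are at most $n(2n+1)$ rounds in which $y_p=\mathrm{next}(x_p)$ for some $p$, since each cut reaches each point of $Z$ at most once.

Consider any other round. If $\pi$ were optimal for the new cuts $y$, then Lemma 2 would give a nonzero direction $d$ that suits all active agents. For small $\varepsilon>0$, the vector $y+\varepsilon d$ would be feasible in Step 3 and better than $y$. So $\pi$ is not optimal for $y$, and the next round increases the potential in Step 1 or Step 2. Altogether, there are $O(n^3)$ rounds.

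Each linear program has at most $n$ variables. Its constraint rows are integer vectors of Euclidean norm less than 3, and its right-hand sides are integers or current cuts. By Cramer's rule and Hadamard's inequality, a round multiplies the common denominator of the cuts by at most $n3^n$. Hence all numbers have polynomial size.

*Coinciding endpoints.* For a general instance, let $\eta=1/(4n3^n)$ and replace each $I_i$ with $[a_i+i\eta,\,b_i-i\eta]$. Now the left endpoints are distinct, and so are the right ones. We rescale to integers, run the algorithm, and scale back, obtaining a division $(x,\pi)$. Under the original valuations, no agent prefers another piece by more than $2n\eta<3^{-n}$.

We remove this error by a standard rounding argument (cf. Goldberg et al., 2020). Keep $\pi$ fixed, and confine each inner cut $y_p$ to a unit interval with integer endpoints that contains $x_p$. Minimize $\varepsilon\ge0$ subject to the cuts being ordered and no agent preferring another piece by more than $\varepsilon$. This is a linear program with at most $n$ variables, integer data, and rows of norm less than 3. At an optimal vertex, $\varepsilon$ is a fraction with denominator at most $3^n$. Since $\varepsilon<3^{-n}$, we get $\varepsilon=0$. ∎

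Groups let us accommodate one agent about whom we know nothing. The existence of such *secretive* divisions is due to Woodall (1980); see also Asada et al. (2018).

**Corollary 1.** *Given $n$ single-interval agents, one can cut the cake into $n+1$ intervals in polynomial time so that, whichever piece an additional agent takes, each of the $n$ agents can get a different favorite from the remaining pieces.*

*Proof.* Make $n+1$ copies of each agent, and apply Theorem 1 with $n+1$ groups of size $n$. Any $h\ge1$ agents have more than $nh$ copies, which occupy at least $h+1$ pieces. So together these agents have at least $h+1$ favorites, and Hall's condition holds after any one piece is removed. ∎

## 4 Two Intervals per Agent

With two intervals, an agent can compare distant pieces while ignoring everything between them. This suffices to encode a game.

Our reduction borrows its skeleton from Kawase et al. (2026). Like them, we divide the cake into slots, link the slots in one cycle, sum the envy constraints around this cycle to force ties, and encode coefficients by numbers of slots. Their agents value the whole cake, which keeps the cuts in place, and have up to three bonus intervals on top of that. We have neither tool. Instead, a counting argument keeps the cuts in place, and a cut that stops short of a buffer interval plays the role of a slack variable.

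**Theorem 2.** *For two-interval agents, finding an envy-free division is PPAD-complete. The same holds for finding an $\varepsilon$-envy-free division, even if $\varepsilon$ and all endpoints are given in unary.*

*Proof.* Membership was noted in Section 2. Exact solutions are also approximate ones, so it suffices to prove hardness of the approximate problem.

We reduce from $c$-Win-Lose-Nash. Let $(Q,Q')$ be the input game, with $\ell\ge2$. Put $r=2\ell$ and $\delta=\ell^{-c}/100$. With $J$ denoting the all-ones matrix, let
$$W=\begin{pmatrix}0&Q+J\\ Q'^{\top}+J&0\end{pmatrix},\qquad M_{uv}=3-W_{uv}\in\{1,2,3\}.$$
Our goal is to find $z\in\mathbb R^r_{\ge0}$ such that
$$(Mz)_u\ge1-\delta\ \text{ for all }u,\qquad (Mz)_u\le1+\delta\ \text{ whenever }z_u>0.\tag{1}$$

Such a vector solves the game, by the usual symmetrization argument. Write $z=(\xi,\zeta)$ with $\xi,\zeta\in\mathbb R^\ell$, and let $\|\cdot\|$ be the sum of entries. Since $(Mz)_u=3\|z\|-(Wz)_u$, we have $3\|z\|\ge1-\delta$. Moreover, if $z_u>0$, then $(Wz)_u$ is within $2\delta$ of the largest entry of $Wz$.

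Suppose that $\|\xi\|\ge\|\zeta\|$; the other case is symmetric. The first $\ell$ entries of $Wz$ are at most $2\|\zeta\|$, and the last $\ell$ are at least $\|\xi\|$. As $\xi\ne0$, we get $\|\xi\|\le2\|\zeta\|+2\delta$, so $\|\zeta\|\ge(1-7\delta)/9\ge1/10$. Thus under $\xi/\|\xi\|$ and $\zeta/\|\zeta\|$, each pure strategy in use is within $20\delta<\ell^{-c}$ of a best response.

*Slots.* Let $K=12r+8$ and $N=(r+1)K$. We have slots $1,\dots,N$. For $0\le s\le r$, *segment $s$* consists of the slots $sK+1,\dots,(s+1)K$. For $v\in[r]$, slot $vK+1$ is the *entry* of $v$, and slot $vK$ is its *exit*.

We choose disjoint sets of slots $S_1,\dots,S_r$ such that:

1. $S_v$ consists of the exit of $v$ and of some slots at positions $5,9,\dots,12r+1$ of their segments;
2. for each $u\in[r]$, segment $u-1$ contains exactly $M_{uv}$ members of $S_v$, and segment $r$ contains none.

This is possible because each segment offers $3r$ such positions and $1\le M_{uv}\le3$. Slots that are neither entries nor members of some $S_v$ are *plain*. We put $\mu_j=0$ if $j$ is plain, $\mu_j=2(v-1)$ if $j$ is the entry of $v$, and $\mu_j=2v$ if $j\in S_v$.

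Next we arrange all the slots in a cycle that starts at slot 1. It visits the plain slots congruent to 1 modulo 4 in increasing order, and then, likewise, those congruent to 2, 3, and 0. Then, for $v=1,\dots,r$, it visits the entry of $v$, the members of $S_v$ other than the exit, and the exit of $v$. Let $\gamma(j)$ be the successor of $j$ on this cycle.

We always have $|\gamma(j)-j|\ge4$. Indeed, each of the four passes over the plain slots starts in segment 0 and ends in segment $r$. Entries and the non-exit members of the sets $S_v$ are all congruent to 1 modulo 4. The latter exist for each $v$ and are at distance at least 5 from every exit. Finally, each exit is followed by a slot at least $K$ away.

*The cake.* Let
$$\Delta=3rN,\qquad\theta=(2N+5)\Delta,\qquad D=N\theta+\Delta,\qquad B=10D .$$
The cake is the concatenation of intervals $G_0,C_0,G_1,C_1,\dots,G_r,C_r$. The *buffers* have lengths $|G_0|=2r$ and $|G_v|=2$ for $v\in[r]$. The length of $C_s$ is $KB$, plus the sum of $\mu_j$ over segment $s$, minus 1 if $s<r$. Each buffer $G_s$ lies within distance $\Delta$ of the point $sKB$, and $|L-NB|\le\Delta$.

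For a slot $j$ in segment $s$, let
$$Z_j=C_s\cap[(j-1)B-D,\ jB+D].$$
Let $Y_j=Z_j\cup G_v$ if $j$ is the entry or the exit of $v$, and $Y_j=Z_j$ otherwise. Let $X_1=G_0\cup Z_1$, and $X_j=Z_j$ for $j>1$. All these sets are intervals contained in $[(j-1)B-D,\,jB+D]$. Each $Z_j$ contains $[(j-1)B+\Delta,\,jB-\Delta]$, and $X_j$ and $Y_j$ exceed it in length by at most $\Delta$.

There are $N$ agents, and agent $j$ has
$$I_j=Y_j\cup X_{\gamma(j)} .$$
We view her as the edge from $j$ to $\gamma(j)$ on the cycle. Finally, let $\eta=\delta/(2KN)$ and $\varepsilon=\eta/(3B)$. All endpoints, as well as $1/\varepsilon$, are integers bounded by a polynomial in $\ell$.

Since $|I_j|\le3B$, in an $\varepsilon$-envy-free division no agent prefers another piece by more than $\eta$. We fix any division with the latter property and extract a solution of (1) from it.

*The cuts stay in place.* We first show that each agent has utility at least $B-\theta$. There are only $N-1$ inner cuts, so for some $j$ the interval $[(j-1)B+\Delta,\,jB-\Delta]$ lies within one piece. Thus some agent has utility at least $B-3\Delta$.

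Among the $N+1$ numbers $\tau=B-(2h+3)\Delta$ with $0\le h\le N$, choose one such that no utility lies in $[\tau-2\Delta,\tau)$. Call an agent *rich* if her utility is at least $\tau$. By the above, there is a rich agent. Say that a piece *dominates* slot $j$ if it overlaps $Z_j$ in length at least $\tau-\Delta$. We make three observations.

1. A slot is dominated by at most one piece, because $2(\tau-\Delta)\ge2(B-\theta)>B+2D$.
2. Both agents incident to a dominated slot have utility at least $\tau-\Delta-\eta$, so they are rich.
3. The piece of each rich agent dominates some slot. This is clear if it meets only one of her two intervals. If it meets both, then it contains $[(j-1)B,jB]$ for some slot $j$, since her slots are at least 4 apart. It then dominates $j$.

By observations 1 and 3, there are at least as many dominated slots as rich agents. If some agent were not rich, then the rich agents would form a nonempty collection of paths on the cycle. By observation 2, all dominated slots would be inner vertices of these paths, so there would be fewer of them than rich agents. Hence all agents are rich.

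In particular, each piece has length at least $B-\theta$. Summing the lengths from either end of the cake gives $|x_j-jB|\le D$ for all $j$. Consequently:

- $P_j\cap Z_j=P_j\cap C_s$ for each slot $j$ in segment $s$;
- $G_0\subseteq P_1$, and $G_v\subseteq P_{vK}\cup P_{vK+1}$ for $v\in[r]$;
- agent $j$ values $P_j$ at $|P_j\cap Y_j|$ and $P_{\gamma(j)}$ at $|P_{\gamma(j)}\cap X_{\gamma(j)}|$, and she values each other piece at $4D<B-\theta$ or less.

We define $z_v=|G_v\cap P_{vK}|\in[0,2]$ and $c_j=|P_j\cap Z_j|$.

*The agents are almost indifferent.* Each agent $j$ holds $P_j$ or $P_{\gamma(j)}$. Since $\gamma$ is a single cycle, either all agents hold the former or all hold the latter. So the numbers $e_j=v_j(P_j)-v_j(P_{\gamma(j)})$ are all at least $-\eta$ or all at most $\eta$. Their sum is
$$\sum_j\big(|P_j\cap Y_j|-|P_j\cap X_j|\big)=\sum_{v\in[r]}\big(z_v+(2-z_v)\big)-2r=0 .$$
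Hence the sum of any subset of them has absolute value at most $N\eta$.

For $\gamma(j)\ne1$ we have $c_{\gamma(j)}=|P_j\cap Y_j|-e_j$. Here $|P_j\cap Y_j|$ equals $c_j+2-z_v$ if $j$ is the entry of $v$, equals $c_j+z_v$ if $j$ is the exit of $v$, and equals $c_j$ otherwise. Following the cycle from slot 1, we obtain, up to an error of at most $N\eta$,
$$c_j\approx c_1+\mu_j-z_v\ \text{ for }j\in S_v,\qquad c_j\approx c_1+\mu_j\ \text{ for all other }j.\tag{2}$$

*Reading off the solution.* Let $\sigma_s\ge0$ be the length of the part of $C_s$ that lies outside $[x_{sK},x_{(s+1)K}]$. The sum of $c_j$ over segment $s$ is exactly $|C_s|-\sigma_s$. We compare this with (2). Up to an error of at most $KN\eta$, we get
$$\sigma_{u-1}\approx K(B-c_1)+(Mz)_u-1\ \text{ for }u\in[r],\qquad \sigma_r\approx K(B-c_1).$$
Therefore,
$$\big|\sigma_{u-1}-\sigma_r-\big((Mz)_u-1\big)\big|\le\delta\quad\text{for all }u\in[r].\tag{3}$$

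There are only two ways for $\sigma_s$ to be positive. Either $s\ge1$ and the cut $x_{sK}$ has passed the buffer $G_s$, so $z_s=2$. Or $s<r$ and the cut $x_{(s+1)K}$ has not reached the buffer $G_{s+1}$, so $z_{s+1}=0$.

Suppose that $z_u=2$ for some $u$, and take the least such $u$. Then $\sigma_{u-1}=0$, and (3) gives $(Mz)_u\le1+\delta$. This is impossible, as $(Mz)_u\ge M_{uu}z_u\ge2$. So $z_u<2$ for all $u$. It follows that $\sigma_r=0$, and that $\sigma_{u-1}=0$ whenever $z_u>0$. Together with (3), this gives (1). ∎

## 5 Indivisible Goods

We finish with the discrete version of the problem. Goods $1,\dots,L$ lie on a path, and each agent values a bundle by the number of its goods that she approves. A connected allocation splits the path into $n$ possibly empty subpaths, one per agent. It is EF1 if any envy disappears after removing one good from the envied bundle.

Such allocations exist for binary valuations (Suksompong, 2019), and in fact for all monotone ones (Igarashi, 2023). Bilò et al. (2019) asked how hard they are to find, and Kawase et al. (2026) showed that this is PPAD-complete for additive valuations, including binary ones. Our algorithm below rounds a division of a cake, as Suksompong's existence proof does.

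**Theorem 3.** *If each agent approves one interval of goods, then a connected EF1 allocation can be computed in polynomial time, and the removed good can always be taken from an end of the envied bundle. If each agent approves at most two intervals of goods, then finding a connected EF1 allocation is PPAD-complete.*

*Proof.* Let agent $i$ approve the goods $a_i+1,\dots,b_i$. An agent who approves nothing is never envious, so we give her an arbitrary interval. We apply Theorem 1 to the intervals $[a_i,b_i]$ and round each cut down.

Since the endpoints are integers, $F_i(\lfloor x\rfloor)=\lfloor F_i(x)\rfloor$. So the value of each piece is rounded to one of the adjacent integers. Agent $i$ now has value at least $\lfloor u_i\rfloor$, and she values each other bundle at $\lceil u_i\rceil$ or less. Thus removing any approved good from an envied bundle eliminates her envy.

Suppose that she envies bundle $p$ but approves neither of its end goods. Then $\lfloor x_{p-1}\rfloor<a_i$ and $\lfloor x_p\rfloor>b_i$, so $I_i\subseteq P_p$. But then $P_p$ was her only favorite, and bundle $p$ is her own, a contradiction.

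For two intervals, membership in PPAD follows from Kawase et al. (2026, Theorem 2). For hardness, take the instance from the proof of Theorem 2 and split each unit interval into $1/\eta$ goods. This gives polynomially many goods. A connected EF1 allocation of them is a division of the cake in which no agent prefers another piece by more than $\eta$, so it yields a solution of the game. ∎

## 6 Summary

We have located the boundary of tractability for connected envy-free division with piecewise-uniform valuations. One interval per agent admits an exact polynomial-time algorithm, whereas two intervals make the problem PPAD-complete. Our algorithm solves $O(n^3)$ linear programs, and a faster, combinatorial one would be welcome. It also remains to see which constant levels of envy can be achieved efficiently for two intervals, and what happens when each agent values one arc of a circular cake.
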